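# The fixation time in the two-locus Moran model for every recombination rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Udomchatpitak proved a law of large numbers for the time at which two beneficial alleles fix in a Moran model with mutation, selection and recombination. He made four assumptions on the parameters. We replace them by one condition, which is sharp for our formula and does not involve the recombination rate. Under this condition we also determine the limit distribution of the fluctuations.

## 1. Model and results

A population consists of $N$ chromosomes with two loci, all initially $ab$. Each $a$ mutates to $A$, and each $b$ to $B$, at rate $\mu$. A chromosome with $k$ beneficial (capital) alleles dies at rate $1-ks$ and is replaced at once. With probability $1-r$ the newborn copies a uniformly chosen member of the population. With probability $r$ it takes its two alleles from two independently chosen members.

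Let $T$ be the first time at which all chromosomes are $AB$. The parameters $s\in[0,\frac12]$, $\mu\in(0,1)$ and $r\in[0,1]$ may depend on $N$.

### Previous results

Write $\ln_+x=\ln\max(x,1)$. Udomchatpitak [1] assumed
$$s\to0,\qquad N\mu\to\infty,\qquad N\mu^2/s\to0,\qquad r\ln_+(Nr)/s\to0,\tag{U}$$
and proved that $T/t_N^*\to1$ in probability, where
$$t_N^*=\frac1s\ln\frac{Ns^3}{\mu\max\{N\mu^2,\,r\ln_+(Nr)\}}.$$
(We use the normalisation of the arXiv version.) To my knowledge this is the best previous result for the model.

Cuthbertson, Etheridge and Yu [2] and Bossert and Pfaffelhuber [3] study competing sweeps without recurrent mutation, and [3] finds the fixation time to first order. Jain [4] treats an infinite population.

### New results

Put
$$\sigma=s+\mu,\quad \phi=1-s+\mu,\quad \alpha=N\sigma,\quad L=\ln\alpha,\quad\theta=N\mu,\quad \nu=Nr,$$
$$\kappa=\frac{\theta^2}{\alpha},\qquad \lambda=\frac{\nu\ln_+\nu}{2\alpha},\qquad t_N=\frac1\sigma\Big[\ln\frac{\alpha^2}{1+\theta}+\ln_+\frac{\alpha}{1+\theta^2+\nu\ln_+\nu}\Big].$$
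Under (U) we have $t_N\sim t_N^*$.

**Theorem 1.** *Suppose $\alpha\to\infty$. Then $T/t_N\to1$ in probability if and only if $\theta L\to\infty$. In that case $\sigma(T-t_N)=O_P(1+1/\theta)$.*

A heuristic in [1, Section 2] points to the condition $N\mu\ln N\to\infty$.

Let $G$ be a Gumbel variable, $\mathbb P(G\le x)=\exp(-e^{-x})$, independent of everything else. Let $E_1,E_2,\dots$ be independent standard exponentials. Let $(\tau_i)$ be an independent Poisson process on $(0,\infty)$ with intensity $4\kappa(e^t-1)\,dt$. Define
$$W_\kappa=\frac1{2\kappa}\sum_iE_ie^{-2\tau_i},\qquad R_N=1-e^{-\lambda}+e^{-\lambda}W_\kappa .$$
Campbell's formula gives $\mathbb Ee^{-\xi W_\kappa}=e^{-\Psi_\kappa(\xi)}$, where
$$\Psi_\kappa(\xi)=4\kappa\big(\zeta\arctan\zeta-\tfrac12\ln(1+\zeta^2)\big),\qquad \zeta=\sqrt{\xi/(2\kappa)}.$$

**Theorem 2.** *Assume only that $N\mu\to\infty$. Then*
$$\sup_x\Big|\,\mathbb P\Big(\sigma T-\ln\frac{2N\sigma^2}{\mu\phi}\le x\Big)-\mathbb P(G-\ln R_N\le x)\Big|\to0 .$$

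**Theorem 3.** *Suppose $\theta\to\theta_0<\infty$, $\theta L\to\infty$ and $s\to s_0$. If $\theta_0>0$, let $U_1,U_2$ be independent Gamma$(\theta_0,1)$ variables.*

*(a) If $\theta_0>0$ and $\nu\to\infty$, then*
$$\sigma T-2L+\ln(1-e^{-\lambda})\Rightarrow G+\ln\frac{1/U_1+1/U_2}{1-s_0}.$$

*(b) If $\theta_0>0$ and $\nu\to\nu_0<\infty$, then $\sigma T-3L\Rightarrow G-\ln\big((1-s_0)(U_1+U_2)V\big)$. Here, with $\Pi=g/(1+g)$ and $\chi=U_1U_2/(U_1+U_2)^2$,*
$$\mathbb E[e^{-\xi V}\mid U_1,U_2]=\exp\Big(-\int_0^\infty\frac{\theta_0+\nu_0\chi\,\Pi(1-s_0\Pi)}{g^2/\xi+(1-s_0)g+1/2}\,dg\Big).$$

*(c) If $\theta_0=0$ and $\theta\ln_+\nu\to l\in[0,\infty]$, then*
$$\theta\sigma(T-t_N)\Rightarrow\max(E_1,E_2)-s_0(|E_1-E_2|-l)_+ .$$

Up to subsequences, Theorems 2 and 3 cover all parameters with $\theta L\to\infty$. We do not determine the limit law when $\theta L$ is bounded.

Theorem 2 is new even under (U). In that case $\Psi_\kappa(\xi/\kappa)\to\pi\sqrt{2\xi}$, so $W_\kappa/\kappa\Rightarrow\pi^2/\mathcal N^2$ with $\mathcal N$ standard normal. Hence, under (U),
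$$\mathbb P\Big(sT\le\ln\frac{4s^3}{\pi^2\mu^3}+x\Big)\to(1+e^{-x})^{-1/2}\qquad\text{if } r\ln_+(Nr)\ll N\mu^2,$$
$$sT-\ln\frac{4Ns^3}{\mu r\ln(Nr)}\Rightarrow G\qquad\text{if } r\ln_+(Nr)\gg N\mu^2 .$$

Theorem 2 also shows where the advantage of recombination ends. If $\kappa\to\infty$, the limit law does not depend on $r$. If $\kappa$ is bounded, the limit law for $r=1$ is attained exactly when $r\gg\sigma/\ln(N\sigma)$.

**Ideas used.** Without epistasis, the deterministic dynamics preserve linkage equilibrium [5], while random drift creates a deficit of $AB$ [6]. The factor $R_N$ measures this deficit. Poisson sums like $W_\kappa$, and their stable limits, are familiar from multitype branching processes [7]. We apply the generator directly to birth–death generating functions [8]. The division into phases follows [1], but no result of [1] is used.

## 2. Preliminaries

From now on time is measured in units of $1/\sigma$, and $\mathcal T=\sigma T$. Put
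$$a=s/\sigma,\qquad m=\mu/\sigma=1-a,\qquad \rho=r/\sigma.$$
The letters $C,c$ denote positive constants independent of $N$. We pass to subsequences freely. We write $\mathcal T\approx Y_N+G$ if the two distribution functions differ by $o(1)$ uniformly.

Our lemmas concern arbitrary deterministic sequences of initial states. By the Markov property, they apply conditionally at stopping times at which their hypotheses hold in probability. The resulting Gumbel variable is then independent of the past.

### The generator

Let $x_0,x_1,x_2,x_3$ be the frequencies of $ab,Ab,aB,AB$. Type $j$ has $k_j=0,1,1,2$ beneficial alleles respectively. Put
$$p=x_1+x_3,\quad q=x_2+x_3,\quad \bar p=1-p,\quad\bar q=1-q,\quad y=x_1+x_2,$$
$$\ell=\bar p+\bar q=y+2x_0,\qquad \bar d=1-s(p+q),$$
$$D=x_0x_3-x_1x_2=x_3-pq=x_0-\bar p\bar q .$$
A newborn has type $j$ with probability $f_j=x_j\mp rD$, with the minus sign for $j=0,3$. Type $i$ is replaced by type $j$ at rate $(N/\sigma)(1-k_is)x_if_j$.

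Let $\mathcal A$ be the generator. Let $\Gamma(F,F')$ be the sum, over jumps, of the rate times the product of the increments of $F$ and $F'$. Write $\Gamma(F)=\Gamma(F,F)$. Then
$$\mathcal Ax_j=a(k_j-p-q)x_j\mp\rho\bar dD+mM_j,\qquad (M_j)=(-2x_0,\,x_0-x_1,\,x_0-x_2,\,y).\tag1$$
Put $\gamma=2-4m-\rho$. Using $\rho s=ra$, we obtain
$$\mathcal Ap=(ap+m)\bar p+aD\ge0,\tag2$$
$$\mathcal Ax_3=\gamma_tx_3+I_t,\quad\text{where }\gamma_t=\gamma-(1-r)a(p+q),\quad I_t=\rho\bar d\,pq+m(p+q),\tag3$$
$$\mathcal AD=[\gamma-(2-r)a(p+q)]D-\Gamma(p,q),\tag4$$
$$\mathcal A\ell=-\ell+a\ell^2-2ax_0,\qquad \mathcal Ax_0=-(2-a\ell)x_0+\rho\bar d(\bar p\bar q-x_0).\tag5$$

The total jump rate is at most $2(N/\sigma)(p+q+\mu)$. Jumps that change both $p$ and $q$ have total rate at most $(N/\sigma)(2x_3+3pq)$. Also,
$$\alpha\Gamma(p)\le2p+\mu,\qquad\alpha\Gamma(x_3)\le x_3+f_3+\mu y,\qquad \alpha|\Gamma(p,q)|\le2x_3+3pq.\tag6$$
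The symmetric statements hold for $q$.

### Three tools

**(T1)** Suppose $F,\psi\ge0$ and $\mathcal AF\le kF+\psi$ before a stopping time $\tau$, for a constant $k$. Dynkin's formula for $e^{-kt}F$ gives
$$\mathbb E[F_t;t<\tau]\le e^{kt}F_0+\int_0^te^{k(t-t')}\mathbb E[\psi_{t'};t'<\tau]\,dt'.$$

**(T2)** Let $F$ be the ratio of two of $x_0,x_1,x_2,y,x_3$. Suppose the numerator's type carries $k$ beneficial alleles and the denominator's carries $k'$. If the denominator is at least $\delta\ge2/N$, then (1) and Taylor's formula give
$$|\mathcal AF-(k-k')F|\le C\delta^{-3}(\rho|D|+m+1/\alpha).$$

**(T3)** Let $n\ge0$ be an integer-valued function of the state with jumps $\pm1$. Let $Q$ be its rate of jumps by $-1$. Given a deterministic $v(t)>0$, we always write $w=1/(1+v)$ and $z=1-w$. Direct computation gives
$$(\partial_t+\mathcal A)z^n=wz^n\Big(\frac{n\dot v+Q}{v}-\mathcal An\Big).$$
If $n$ also jumps by $\pm2$, at total rate $Q'$, there is an additional term $O(Q'/v^2)$.

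## 3. The end of the sweep

**Lemma 1.** *Suppose that initially $\ell=\ell_0\to0$, $\alpha\ell_0\to\infty$ and $x_0=o(\ell_0)$. Then $\mathcal T\approx\ln(\alpha\ell_0/\phi)+G$.*

*Proof.* Let $\tau$ be the first time that $\ell>\ell_0^{3/4}e^{-3t/4}$. By (5), $e^{3t/4}\ell$ is a supermartingale up to $\tau$. Hence $\mathbb P(\tau<\infty)\le\ell_0^{1/4}$.

Write $\rho\bar d=k+ra\ell$ with $k=\rho(1-2s)$. Before $\tau$ we have $\mathcal Ax_0\le-(\frac74+k)x_0+(k+1)\ell^2$. By (T1),
$$\mathbb E[x_0(t);t<\tau]\le x_0(0)e^{-7t/4}+4\ell_0^{3/2}e^{-3t/2}.$$
With $\psi=\ell^2+x_0$, it follows that
$$\ell_0^{-1}\,\mathbb E\int_0^\tau e^t\psi\,dt\to0.\tag7$$

Fix $x\in\mathbb R$ and $\epsilon\in(0,1)$. Apply (T3) with
$$n=N\ell,\qquad u=\ln(\alpha\ell_0/\phi)+x,\qquad v=(\phi/\sigma)(e^{u-t}-1).$$
Here $\dot v=-v-\phi/\sigma$, $\mathcal An=-n+O(N\psi)$, $Q'=O(N\psi/\sigma)$, and
$$Q=(N/\sigma)[(1-s)yf_3+x_0(f_1+f_2)+\mu\ell]=\phi n/\sigma+O(N\psi/\sigma).$$
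For $t\le u-\epsilon$ we have $w\le1/v\le C_\epsilon\sigma e^{t-u}$. Therefore $|(\partial_t+\mathcal A)z^n|\le C_{\epsilon,x}e^t\psi/\ell_0$. Since $v(0)\sim N\ell_0e^x$, (7) yields
$$\mathbb P(\mathcal T\le u-\epsilon)\le\mathbb E\,z^n\big|_{t=u-\epsilon}\to\exp(-e^{-x}).\tag8$$

For the opposite bound we claim that, from any state and for $h\le1$,
$$\mathbb P(\mathcal T>h)\le6\sigma n/h.\tag9$$
Let $Y=N\bar p$. It is a supermartingale, and its downward rate is at least $Y/(4\sigma)$ while $\bar p\le\frac12$. By (T3) with $v=(h-t)/(4\sigma)$, the process $z^Y$ is a submartingale until $\bar p>\frac12$. Letting $t\uparrow h$ gives
$$\mathbb P(Y_h>0)\le4\sigma Y_0/h+\mathbb P(\sup\bar p>\tfrac12)\le4\sigma Y_0/h+2Y_0/N.$$
Adding the same bound for $N\bar q$ and using $\alpha\ge1$ proves (9).

Return to the first choice of $v$. At time $u-\epsilon$ we have $nz^n\le v\le C\epsilon/\sigma$. So (9) gives
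$$\mathbb P(\mathcal T\le u-\epsilon+\sqrt\epsilon)\ge\mathbb E\big[z^n(1-6\sigma n/\sqrt\epsilon)\big]\ge\exp(-e^{-x})-C\sqrt\epsilon-o(1).$$
Since $x$ and $\epsilon$ are arbitrary, this and (8) prove the lemma. ∎

**Lemma 2.** *Let $\varepsilon\to0$. Suppose that initially $y\ge\varepsilon$, $0<x_3\le y$, and*
$$\eta:=\rho+\frac{\rho x_2+m+1/\alpha}{x_3}=o(\varepsilon^k)\quad\text{for every }k.$$
*Then $\mathcal T\approx\ln\dfrac{\alpha\,y(0)}{\phi\,x_3(0)}+G$.*

*Proof.* Here $\lesssim$ means inequality up to a factor $C\varepsilon^{-C}$. Put
$$F=x_3/y,\qquad H=x_0/y,\qquad h=\ln\frac1{\varepsilon^2F_0}.$$
Let $\tau$ be the first time that $F>2F_0e^t$ or $p+q<\varepsilon/2$. Before $h\wedge\tau$ we have $y=(p+q)/(1+2F)\ge\varepsilon^3/10$. With $\psi=\rho|D|+m+1/\alpha$, (T2) and (1) then give
$$|\mathcal AF-F|+|\mathcal AH+H|\lesssim\psi,\qquad\mathcal Ax_2\le(1-\varepsilon/2)x_2+\psi.$$

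All integrals below run over $[0,h\wedge\tau]$. Let $\mathcal E=\mathbb E\int e^{-t}\psi\,dt$. Dynkin's formula for $H$ and for $e^{-t}x_2$ gives
$$\mathbb E\!\int x_0\,dt\le\mathbb E\!\int H\,dt\lesssim1+e^h\mathcal E,\qquad\mathbb E\!\int e^{-t}x_2\,dt\lesssim x_2(0)+\mathcal E.$$
Since $|D|\le2F_0e^tx_0+x_2$, we get $\mathcal E\lesssim\eta F_0+\rho\mathcal E$. Hence $\mathcal E\lesssim\eta F_0$.

By (6), $\Gamma(F)\lesssim(x_3+\psi)/\alpha$. So the martingale part of $e^{-t}F$ has variance $\lesssim F_0/\alpha\le\eta F_0^2$. Consequently $e^{-t}F/F_0\to1$ in probability, uniformly up to $h\wedge\tau$.

The process $p+q$ has nonnegative drift. Its martingale part has variance at most $Ch/\alpha\lesssim\eta$. Thus $\mathbb P(\tau\le h)\to0$. By (T1),
$$\mathbb E[H_h;h<\tau]\le e^{-h}/\varepsilon+C\varepsilon^{-C}e^h\mathcal E\to0.$$
At time $h$, therefore, $F\sim\varepsilon^{-2}$ and $H\to0$ in probability. This gives $\ell\sim\varepsilon^2$ and $x_0=o(\ell)$. Apply Lemma 1. ∎

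## 4. The growth phase

From an initial state with $p,q<1$, define
$$c_1=\frac{ap+m}{\bar p},\qquad c_2=\frac{aq+m}{\bar q},\qquad g_i(t)=c_ie^t,\qquad P_i=\frac{g_i-m}{a+g_i}.$$
Then $P_1,P_2$ solve $\dot P=(aP+m)(1-P)$, start at $p,q$, and satisfy $P_i\le g_i$. By symmetry we assume $c_1\ge c_2$ in the estimates. Note that $c_2\ge m$. Put
$$\Delta=\ln(c_1/c_2),\qquad\omega=\alpha c_2,\qquad Z=\max\Big(\frac{|p-P_1|}{g_1},\frac{|q-P_2|}{g_2}\Big).$$
Let $\tau_*$ be the first time that $Z\ge1$. Before $\tau_*$ we have $p\le2g_1$ and $q\le2g_2$.

**Lemma 3.** *With $M=x_3(0)/(c_1c_2)$,*
$$\mathbb E[x_3(t);t<\tau_*]\le(8+Me^{-\rho t})g_1g_2,\tag{10}$$
$$\mathbb E\sup_{t\le u\wedge\tau_*}Z\le\frac C{\sqrt\omega}+C\int_0^u\frac{\mathbb E[|D_t|;t<\tau_*]}{g_2}\,dt\le\frac C{\sqrt\omega}+C(1+M)g_1(u).\tag{11}$$

*Proof.* Before $\tau_*$, (3) gives $\mathcal Ax_3\le(2-\rho)x_3+4\rho g_1g_2+4mg_1$. So (10) follows from (T1).

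Let $Y=(p-P_1)/g_1$. By (2),
$$Y_t=-\int_0^tk_{t'}Y_{t'}\,dt'+X_t,\qquad k=2m+a(p+P_1)\ge0,$$
where $X$ is $\int aD/g_1$ plus a martingale. By (6), the stopped martingale has variance at most $C/\omega$. Variation of constants gives $\sup|Y|\le2\sup|X|$. The same argument applies to $q$, which proves the first inequality in (11). The second follows from (10) and $|D|\le x_3+pq$. ∎

We use two kinds of initial conditions.

* **(I)** $\theta\to\infty$ and $x_0=1$. Then $c_1=c_2=m$.
* **(II)** $\theta=O(1)$, $\theta L\to\infty$, $\alpha c_1c_2\to1$, $\Delta=O(1/\theta)$, and $\alpha x_3=O(\min(\rho,1)+\alpha^{-1/3})$. Then $c_i=\alpha^{-1/2+o(1)}$.

In both cases $M=O(1)$, $\omega\to\infty$ and $e^\Delta=\omega^{o(1)}$.

**Lemma 4.** *Assume (I) or (II). Put $\rho'=\min(\rho,\frac12)$ and $\delta(t)=(1+\kappa)^{-1/4}(\alpha g_1g_2)^{-\rho'/2}$. Then*
$$\mathbb E[|D_t|;t<\tau_*]\le C\delta(t)g_1g_2,\qquad\mathbb E\sup_{t\le u\wedge\tau_*}Z\le C\omega^{-1/2}+C\delta(u)g_1(u).$$

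*Proof.* We have $\mu\le2g_2$ and $1/N\le2g_2$. Also $\Gamma(pq)\le2(p+1/N)\Gamma(q)+2q\Gamma(p)$. So before $\tau_*$, (4) and (6) give
$$\mathcal AD^2\le2(2-\rho')D^2+C(x_3+g_1g_2)/\alpha.$$

Let $t_0$ be the first $t\ge0$ with $\alpha g_1g_2\ge1$. For $t<t_0$ the first claim follows from (10). At $t_0$ we have $\alpha g_1g_2\asymp1+\kappa$ and $\mathbb E[|D_{t_0}|;t_0<\tau_*]\le C/\alpha$. The latter holds by (10) if $t_0>0$, and by assumption if $t_0=0$.

For $t\ge t_0$, apply (T1) conditionally from time $t_0$, and then Jensen's inequality and (10):
$$\mathbb E[|D_t|;t<\tau_*]\le Ce^{(2-\rho')(t-t_0)}\Big[\frac1\alpha+\Big(\frac1\alpha\int_{t_0}^\infty e^{-3(t'-t_0)}g_1g_2\,dt'\Big)^{1/2}\Big].$$
The bracket is $O(\sqrt{1+\kappa}/\alpha)$, and $e^{2(t-t_0)}\asymp\alpha g_1g_2/(1+\kappa)$. This proves the first claim. The second follows from (11). ∎

**Lemma 5.** *Let $n=Nx_3$ and $b=(1-2s)/\sigma$. Let $\hat\gamma$ and $\iota\ge0$ be deterministic continuous functions on $[0,u]$. Suppose $v>0$, $v\ge b/2$ and $\dot v=\hat\gamma v-b$. Put $J(t)=\int_t^uNw\iota$. Then, for any stopping time $\tau$,*
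$$\big|\mathbb Ez_u^{n_u}-z_0^{n_0}e^{-J(0)}\big|\le\mathbb P(\tau\le u)+\mathbb E\int_0^{u\wedge\tau}\!\Big(|\gamma_t-\hat\gamma|+2f_3+Nw|I_t-\iota|e^{-J(t)}\Big)dt.$$

*Proof.* Here $Q=bn(1-f_3)$. Let $F=z^ne^{-J}\in[0,1]$. By (T3) and (3),
$$(\partial_t+\mathcal A)F=wF\big[(\hat\gamma-\gamma_t)n-bnf_3/v+N(\iota-I_t)\big].$$
Now use $wnz^n\le1$ and Dynkin's formula. ∎

## 5. Proof of Theorem 2

Put $\beta=\min(1,\kappa+\lambda)$. From the formula for $\Psi_\kappa$, the variable $W_\kappa$ has mean $1$ and variance $1/(6\kappa)$, and $\Psi_\kappa(\xi)\asymp\min(\xi,\sqrt{\kappa\xi})$. This has three consequences.

* **(R1)** If $\kappa+\lambda\to\infty$, then $R_N\to1$ in probability.
* **(R2)** $\ln(R_N/\beta)$ is tight. Indeed, when $\kappa+\lambda$ is bounded, $-\ln\mathbb Ee^{-\xi R_N/\beta}$ lies between $c\min(\xi,\sqrt\xi)$ and $C\max(\xi,\sqrt\xi)$.
* **(R3)** If $\kappa=o(\beta)$, then $R_N/(1-e^{-\lambda})\to1$ in probability, because $W_\kappa=O_P(\kappa)$.

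Theorem 2 is case (I) of the following result.

**Proposition 6.** *Assume (I), or assume (II) and $\theta\ln_+\nu\to\infty$. Then*
$$\mathcal T\approx\ln\frac{\alpha(1/c_1+1/c_2)}{\phi R_N}+G.$$

*Proof.* **Step 1: the case $\liminf(\rho+m)>0$.** Here $\kappa+\lambda\to\infty$. Choose $u$ with $g_2(u)=\ln\omega$. Then $g_1(u)=\omega^{o(1)}$ and $\delta(u)\le\omega^{-c}$. By Lemma 4, at time $u$ and with probability tending to one,
$$|p-P_1|+|q-P_2|+|D|\le\omega^{-c'}$$
for some $c'>0$. Since $1-P_i=1/(a+g_i)$, we get $\ell\sim1/g_1+1/g_2$ and $x_0=\bar p\bar q+D=o(\ell)$. Lemma 1 and (R1) finish this case.

**Step 2: a reduction when $\rho+m\to0$.** We have
$$\eta_0:=\frac{\rho+(m+1/\alpha)e^\Delta}{\beta}\to0.$$
This is clear when $\beta=1$. Otherwise
$$\eta_0=\frac{\nu+(\theta+1)e^\Delta}{\theta^2+\frac12\nu\ln_+\nu}.$$
Under (I), treat $\nu\le\theta$ and $\nu>\theta$ separately. Under (II), use $\nu\to\infty$ and $\Delta=o(\ln\nu)$.

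Let $\varepsilon=1/\ln(1/\eta_0)$, so that $\varepsilon\ge1/L$ and $c_1=o(\varepsilon)$. Choose $u$ with $g_1(u)=\varepsilon$. By (11), $\sup_{t\le u}Z\to0$ in probability. Let $\hat R=x_3/(g_1g_2)$, evaluated at time $u$. We claim that, for every fixed $\xi>0$,
$$\mathbb Ee^{-\xi\hat R/\beta}-\mathbb Ee^{-\xi R_N/\beta}\to0.\tag{12}$$

Granting this, (R2) shows that $\hat R/\beta$ and $R_N/\beta$ have the same limits along subsequences, all supported on $(0,\infty)$. At time $u$ we then have $y\sim g_1+g_2$, and the quantity $\eta$ of Lemma 2 is $O_P(\eta_0/\varepsilon^2)$. Lemma 2, applied with $\varepsilon/2$, gives
$$\mathcal T\approx u+\ln\frac{\alpha(g_1+g_2)}{\phi\hat Rg_1g_2}+G,$$
which is the assertion. It remains to prove (12).

**Step 3: proof of (12) when $\kappa+\lambda\to\infty$.** At time $u$ we have $\alpha g_1g_2=\alpha^{1-o(1)}$. Since $\rho L\ge2\lambda$, it follows that $\delta(u)\le(1+\kappa)^{-1/4}e^{-\lambda/2}\to0$. Lemma 4 gives $\hat R\to1$ in probability, and (R1) gives (12).

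**Step 4: proof of (12) when $\kappa+\lambda$ is bounded.** Write $K=\xi/\beta$ and $g=g_1$. We apply Lemma 5 with
$$\hat\gamma=\gamma,\qquad v=\frac b\gamma+\frac{Ne^{-\Delta}g^\gamma}K,\qquad\iota=\rho g_1g_2+m(g_1+g_2-2m).$$
We have $\sigma(1+b/\gamma)=(1-2\mu-r)/\gamma\to\frac12$. Also $g^{4m}\to1$ uniformly on $m\le g\le1$. Hence, uniformly on $[0,u]$,
$$Nw\sim\frac{2\alpha}{1+(g/g_*)^{2-\rho}},\qquad\text{where }g_*^{2-\rho}=\frac{Ke^\Delta}{2\alpha}.$$
Since $g_*^{2-\rho}\le C\eta_0$, we have $g_*=o(\varepsilon)$. So at time $u$ we have $w\to0$ and $Nw\sim K/(g_1g_2)$. Therefore
$$\mathbb Ez_u^{n_u}=\mathbb Ee^{-K\hat R}+o(1).$$
Moreover $1-z_0^{n_0}\le C\alpha x_3(0)\to0$.

*Estimates on $g_*$.* We have $\rho=o(\beta)$, $\rho\Delta=o(\beta)$ and $\alpha\beta\ge\max(1,\nu)$. Thus
$$0\le\rho\ln(\alpha\beta)-2\lambda\le\rho\ln(\beta/\rho)=o(\beta),$$
where the upper bound is read as $0$ if $\rho=0$. It follows that
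$$g_*^\rho=e^{-\lambda}(1+o(\beta)).\tag{13}$$
Now $g_*^2=Ke^\Delta g_*^\rho/(2\alpha)$, and $\alpha c_1c_2$ is bounded. Hence $c_1=O(g_*)$. Also $\theta g_*$ is $O(1)$ under (I) and $o(1)$ under (II).

*The recombination part of $J(0)$.* Since $dt=dg/g$,
$$\int_0^uNw\,\rho g_1g_2\,dt=(1+o(1))K\int_{c_1}^\varepsilon\frac{\rho g^\rho}{1+(g_*/g)^{2-\rho}}\frac{dg}g.$$
Replacing the reciprocal of the denominator by $1_{\{g>g_*\}}$ changes the last integral by $O(\rho)$. Since $c_1=O(g_*)$, that integral equals $\varepsilon^\rho-g_*^\rho+O(\rho)$. We have $K\rho\ln(1/\varepsilon)\to0$, so (13) gives
$$\int_0^uNw\,\rho g_1g_2\,dt=K(1-e^{-\lambda})+o(1)=O(1).\tag{14}$$

*The mutation part of $J(0)$.* First,
$$\int_0^uNw\,mg\,dt\le C\theta g_*=O(1).\tag{15}$$
Under (II) the mutation part therefore tends to zero. So does $\Psi_\kappa(Ke^{-\lambda})$, because $\kappa=o(\beta)$.

Under (I), put $\zeta=g_*/m$. Then $\theta g_*=\kappa\zeta$ and $\zeta^2=Kg_*^\rho/(2\kappa)$. After substituting $g=g_*x$, the mutation part is
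$$(1+o(1))\,4\kappa\zeta\int_{1/\zeta}^{\varepsilon/g_*}\frac{1-1/(\zeta x)}{1+x^{2-\rho}}\,dx=4\kappa\zeta\int_{1/\zeta}^{\infty}\frac{1-1/(\zeta x)}{1+x^2}\,dx+o(1).$$
The main term on the right is exactly $\Psi_\kappa(Kg_*^\rho)$. By (13) and the concavity of $\Psi_\kappa$, it equals $\Psi_\kappa(Ke^{-\lambda})+o(1)$. So in both cases
$$J(0)=K(1-e^{-\lambda})+\Psi_\kappa(Ke^{-\lambda})+o(1)=-\ln\mathbb Ee^{-KR_N}+o(1).$$

*The error in Lemma 5.* Let $\tau$ be the first time that $Z>\epsilon_N$. Here $\epsilon_N\to0$ slowly enough that $\mathbb P(\tau\le u)\to0$. Before $\tau$,
$$|\gamma_t-\gamma|+2f_3\le3(p+q)\le Cg,$$
and this integrates to $O(\varepsilon)$. Furthermore $p=g_1-m+o(g_1)$ and $q=g_2-m+o(g_2)$ uniformly. Hence $|I_t-\iota|=o(\rho g_1g_2+mg)$. By (14) and (15), the total error tends to zero. This proves (12). ∎

## 6. Proof of Theorem 3

Throughout this section $\theta\to\theta_0<\infty$ and $\theta L\to\infty$. Put $u_0=\sqrt{L/\theta}$, so that $1/\theta\ll u_0\ll L$.

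**Lemma 7.** *Start from $x_0=1$. There is a stopping time $S$ at which (II) holds in probability, up to exchanging the loci. Let $\hat U_i=\alpha c_ie^{-S}$, where $c_1,c_2$ are computed from the state at $S$. If $\theta_0>0$, then $(\hat U_1,\hat U_2)\Rightarrow(U_1,U_2)$. If $\theta_0=0$, then $(-\theta\ln\hat U_1,-\theta\ln\hat U_2)\Rightarrow(E_1,E_2)$.*

*Proof.* **Up to time $u_0$.** Let $\tau$ be the first time that $p+q+m>e^{3u_0}/\alpha$. By (2), $e^{-2t}(p+q+m)$ is a supermartingale. So $\mathbb P(\tau\le u_0)\le\theta e^{-u_0}\to0$.

Before $\tau$ we have $\mathcal Ax_3\le(2-\rho)x_3+(\rho+1)e^{6u_0}/\alpha^2$. Hence $\psi=x_3+(p+q+m)^2$ satisfies
$$\mathbb E[\psi_t;t<\tau]\le Ce^{8u_0}/\alpha^2=\alpha^{-2+o(1)}\qquad(t\le u_0).\tag{16}$$

Let $\ln\xi_i=O(1/\theta)$ for $i=1,2$. Apply (T3) to $n_1=Np$ and $n_2=Nq$, with
$$v_i=\frac{1-s+e^{at}/\xi_i}s,\qquad w_i=\frac s{1+e^{at}/\xi_i}.$$
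Then $\dot v_i=av_i-(1-s)/\sigma$. Also $\mathcal An_i=an_i+Nm+O(N\psi)$ and $Q_i=(1-s)n_i/\sigma+O(N\psi/\sigma)$. Thus
$$(\partial_t+\mathcal A)z_i^{n_i}=-Nmw_iz_i^{n_i}+O(\alpha\psi).$$
A jump changes $z_i^{n_i}$ by at most $s$, so $\Gamma(z_1^{n_1},z_2^{n_2})=O(\alpha\psi)$. Dynkin's formula and (16) now give, at time $u_0$,
$$\mathbb E\,z_1^{n_1}z_2^{n_2}=\exp\Big(-Nm\int_0^{u_0}(w_1+w_2)\Big)+o(1)=(1+\xi_1)^{-\theta}(1+\xi_2)^{-\theta}+o(1).$$
The left side is $\mathbb E\exp(-\xi_1U_1'-\xi_2U_2')+o(1)$, where $(U_1',U_2')=\alpha e^{-u_0}(p,q)$.

If $\theta_0>0$, fixed $\xi_i$ give the Gamma limit for $(U_1',U_2')$. If $\theta_0=0$, use the identity
$$\mathbb E\exp(-e^{x/\theta}U)=\mathbb P(\theta\ln E-\theta\ln U>x),\tag{17}$$
where $E$ is an independent standard exponential, in both coordinates. Since $(1+e^{x/\theta})^{-\theta}\to e^{-x_+}$, this gives the exponential limit. In both cases $\ln U_i'=O_P(1/\theta)$.

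**After time $u_0$.** Restart the clock. In probability, the new initial state satisfies
$$c_i\sim U_i'e^{u_0}/\alpha=\alpha^{-1+o(1)},\qquad\omega\to\infty,\qquad M\le\alpha^{o(1)}.$$
Choose $u\sim L/2$ with $\alpha g_1g_2=1$ at time $u$, and put $S=u_0+u$. By (11), $\mathbb P(\tau_*\le u)\to0$, and $p\sim g_1$, $q\sim g_2$ at time $u$. So $\hat U_i\sim U_i'$, and only the condition on $x_3$ in (II) remains to be checked.

If $\liminf\rho>0$, it follows from (10). Suppose $\rho\to0$, and take $z=1-2s$ and $n=Nx_3$, with $0^0=1$. The upward rate of $n$ is at most $(N/\sigma)((1-x_3)f_3+\mu y)$. Its downward rate is $(N/\sigma)zx_3(1-f_3)$. Therefore
$$\mathcal Az^n\ge2aNz^n(x_3-f_3-\mu y)\ge-2(\nu pq+\theta y).$$
At time $u\wedge\tau_*$ this gives
$$\mathbb E(1-z^n)\le2\alpha x_3(0)+C\rho+C\theta g_1(u)\le C\rho+\alpha^{-1/2+o(1)}.$$
Since $z^n\le e^{-\alpha x_3}$, Markov's inequality gives $\alpha x_3=O_P(\rho+\alpha^{-1/3})$. ∎

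**Proposition 8.** *Assume (II) and $\theta\ln_+\nu=O(1)$. Let $\chi=c_1c_2/(c_1+c_2)^2$ and $\Phi=\theta J_1+\nu\chi J_2$, where $\Pi=g/(1+g)$ and*
$$J_1(\xi)=\int_0^\infty\frac{dg}{g^2/\xi+(1-s)g+\frac12},\qquad J_2(\xi)=\int_0^\infty\frac{\Pi(1-s\Pi)\,dg}{g^2/\xi+(1-s)g+\frac12}.$$
*There are random variables $\hat V$ with $\theta\ln\hat V$ tight such that*
$$\mathbb Ee^{-\xi\hat V}=e^{-\Phi(\xi)}+o(1)\quad\text{whenever }\ln\xi=O(1/\theta),\tag{18}$$
$$\mathcal T\approx\ln\frac{\alpha^2}{\phi(c_1+c_2)\hat V}+G.$$

*Proof.* Let $g=g_1+g_2$ and $\Omega=e^{u_0}$. Choose $u$ with $g(u)=\Omega$, so that $u\le L$. Put $\hat V=\alpha x_3(u)/\Omega$. Here $\lesssim$ means inequality up to a factor $\alpha^{o(1)}$. Thus $\Omega,e^\Delta,\nu\lesssim1$ and $\rho+m\lesssim1/\alpha$.

*Types 0, 1 and 2.* Let $\tau$ be the first time that $x_3>\alpha^{-1/4}g^2$, or that $|x_i/x_0-g_i|>\alpha^{-1/5}g_i$ for $i=1$ or $2$. Before $u\wedge\tau$, each with relative error $O(\alpha^{-1/5})$,
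$$x_0\sim\frac1{1+g},\qquad p\sim\frac{g_1}{1+g},\qquad q\sim\frac{g_2}{1+g}.\tag{19}$$

On this interval $\mathcal Ax_3\le2x_3+C(\rho+m)g$. So $e^{-2t}x_3$, evaluated at $u\wedge\tau$, has expectation $\lesssim\alpha^{-4/3}$. An exit through the first condition makes it at least $c\alpha^{-5/4}$.

For $F=x_i/x_0$, (T2) and the bound on the total jump rate give
$$|\mathcal AF-F|\lesssim1/\alpha,\qquad\Gamma(F)\lesssim g/\alpha.$$
Also $|F_0-c_i|\lesssim1/\alpha$. So $\mathbb E\sup_{t\le u\wedge\tau}|e^{-t}F-c_i|\lesssim\alpha^{-3/4}$, whereas $\alpha^{-1/5}c_i=\alpha^{-7/10+o(1)}$. Hence $\mathbb P(\tau\le u)\to0$.

*Type 3.* Apply Lemma 5 with
$$\hat\gamma=2-\Pi,\qquad\iota=m\Pi+\rho\chi\Pi^2(1-s\Pi),\qquad v=\frac{g^2/(\sigma\xi)+b(g+\frac12)}{1+g}.$$
Differentiation shows that $\dot v=\hat\gamma v-b$, and
$$w=\frac{\sigma(1+g)}{g^2/\xi+\phi g+\frac12+\mu}.$$
By (19), $|\gamma_t-\hat\gamma|+f_3=O(\alpha^{-1/5})$ and $I_t=(1+o(1))\iota$. Since $\int_0^uNw\iota e^{-J}\le1$, the error in Lemma 5 tends to zero.

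Next, $w\le2\sigma$ gives $z_0^{n_0}\to1$, and $w(u)\sim\sigma\xi/\Omega\to0$. Up to a factor $1+o(1)$, $J(0)$ is the integral defining $\Phi(\xi)$, restricted to $[c_1+c_2,\Omega]$. The omitted part is at most $C(\theta+\nu)(c_1+\xi/\Omega)\to0$. This proves (18).

*Conclusion.* Splitting the integrals at $g=1$ and $g=\max(1,\xi)$ gives
$$J_1(\xi)=\frac{\ln_+\xi}{1-s}+O(1),\qquad c\le\frac{J_2(\xi)}{\min(\xi,1)}\le C(1+|\ln\xi|).\tag{20}$$
Also $J_2\le J_1\le C\sqrt\xi$. Therefore, uniformly in large $N$, $\Phi(e^{x/\theta})$ tends to $0$ as $x\to-\infty$ and to $\infty$ as $x\to\infty$. By (17) and (18), $\theta\ln\hat V$ is tight.

At time $u$ we now have, in probability, $y\to1$, $x_3\to0$ and
$$\eta\le\rho+\frac{\nu+\theta+1}{\hat V\Omega}\to0.$$
Apply Lemma 2 with $\varepsilon=1/\ln(1/\eta)$, and use $u=\ln(\Omega/(c_1+c_2))$. ∎

*Proof of Theorem 3.* Restart the process at the time $S$ of Lemma 7.

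If $\theta\ln_+\nu\to\infty$, then Proposition 6 and (R3) give
$$\sigma T\approx2L-\ln(1-e^{-\lambda})+\ln\frac{1/\hat U_1+1/\hat U_2}\phi+G.$$
This proves (a). Here $\sigma t_N=2L-\ln(1-e^{-\lambda})+O(1)$, so it also proves (c) for $l=\infty$.

If $\theta\ln_+\nu$ is bounded, then Proposition 8 gives
$$\sigma T\approx3L-\ln\big(\phi(\hat U_1+\hat U_2)\hat V\big)+G.$$
Part (b) follows from (18) and the continuity theorem for Laplace transforms.

It remains to prove (c) for $l<\infty$. Here $\sigma t_N=3L-\ln_+\nu+o(1/\theta)$. By Lemma 7,
$$\big(-\theta\ln(\hat U_1+\hat U_2),\ \theta\Delta\big)\Rightarrow\big(\min(E_1,E_2),\ |E_1-E_2|\big).$$
Consider states at time $S$ with $\theta\Delta\to\Delta_0\ne l$. Use $\chi\asymp e^{-\Delta}$ together with (17), (18) and (20).

* If $\Delta_0<l$, then $\Phi(e^{x/\theta})$ tends to $0$ for $x<\Delta_0-l$ and to $\infty$ for $x>\Delta_0-l$. So $-\theta\ln\hat V\to\Delta_0-l$.
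* If $\Delta_0>l$, then $\Phi(e^{x/\theta})\to x_+/(1-s_0)$. So $-\theta\ln\hat V\Rightarrow(1-s_0)E_3$.

The limit of $\theta\sigma(T-t_N)$ is thus $\max(E_1,E_2)$ on $\{|E_1-E_2|<l\}$, and $\min(E_1,E_2)+l+(1-s_0)E_3$ otherwise. The variable $|E_1-E_2|$ is standard exponential and independent of the minimum. By lack of memory we may replace $E_3$ by $|E_1-E_2|-l$ on the second event. This gives (c). ∎

## 7. Proof of Theorem 1

Suppose $\theta L\to\infty$. Every subsequence has a further subsequence covered by Theorem 2 or Theorem 3. If $\theta\to\infty$, then
$$\sigma t_N=\ln(\alpha^2/\theta)-\ln\beta+O(1),$$
so Theorem 2 and (R2) give $\sigma(T-t_N)=O_P(1)$. Otherwise Theorem 3 gives $\sigma(T-t_N)=O_P(1/\theta)$. Since $\sigma t_N\ge L-\ln2$, we get $T/t_N\to1$ in probability.

Conversely, suppose $\theta L\le C_0$ along a subsequence. Then $Ns=\alpha-\theta\to\infty$. Let $n=Np$ and $z=1-2s$. The upward rate of $n$ is at most $(N/\sigma)\bar p(p+\mu)$, and its downward rate is at least $(N/\sigma)zp\bar p$. Hence $\mathcal Az^n\ge-2\theta z^n$, and
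$$e^{-2\theta t}\le\mathbb Ez^{n_t}\le\mathbb P(\mathcal T>t)+e^{-2Ns}.$$
Since $\sigma t_N\le3L$, we obtain $\mathbb P(T>2t_N)\ge e^{-12C_0}-o(1)$. So $T/t_N$ does not tend to $1$ in probability. ∎
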